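\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the higher order mean curvature estimates
for complete hypersurfaces in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp estimates of Al\'ias, Dajczer and Rigoli
for the higher order mean curvatures of a complete hypersurface in a geodesic
ball, including the case of equality. The proof also shows that their
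ellipticity hypotheses can be omitted.
\end{abstract}

For a compact hypersurface, the relation between the higher order mean
curvatures $H_j$ and the radius of an enclosing ball was studied by Vlachos
\cite{Vl}, Ranjbar-Motlagh \cite{Rm}, Veeravalli \cite{V}, Fontenele-Silva
\cite{FS} and Roth \cite{R}. The passage from compact to complete hypersurfaces
is due to Al\'ias, Dajczer and Rigoli \cite{ADR}. This note contains a simpler
proof of their theorem, whose setting is the following.

All manifolds are smooth, connected and without boundary. Let $\bar M^{n+1}$ be
a complete Riemannian manifold, and let $B(r)$ be the closed geodesic ball with
center $o$ and boundary sphere $S(r)$. Throughout the paper, the sectional
curvatures of the planes in $B(r)$ that contain the radial direction are at most
$b\in\R$. The radius satisfies $0<r<\mathrm{inj}_{\bar M}(o)$, and also
$r<\pi/(2\sqrt b)$ if $b>0$. Set
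$$
C_b=\sigma'/\sigma,\qquad\text{where}\quad
\sigma''+b\sigma=0,\quad\sigma(0)=0,\quad\sigma'(0)=1.
$$
The function $C_b$ is positive and decreasing on $(0,r]$, and the spheres of
radius $r$ in the model space of curvature $b$ have principal curvatures
$C_b(r)$. A point of a hypersurface is \emph{elliptic} if all its principal
curvatures are positive for one of the two unit normals.

In \cite{ADR}, the bound $\sup H_{j+1}/H_j\geq C_b(r)$ comes from a differential
inequality on the whole hypersurface. This requires two ingredients. The first
is the global ellipticity of the operators attached to the Newton tensors, which
is taken from G\aa rding's inequalities and from Barbosa-Colares \cite{BC}. The
second is an Omori-Yau principle for those operators. Its proof uses Ekeland's
principle, Sturm and Hessian comparison on the hypersurface, and a separate
argument at the cut locus.

We need neither ingredient. One maximization and one second variation produce a
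point where every principal curvature exceeds any given $c<C_b(r)$. At an
elliptic point $H_{j+1}/H_j$ is a weighted mean of the principal curvatures, so
the bounds follow for all $j$ at once. The equality case is decided near the
points of contact with $S(r)$, and these points are elliptic as well.

We obtain Theorem 1 of \cite{ADR} in the form below. The original statement
assumes in addition that $k\geq2$ and that an elliptic point exists.

\begin{theorem}\label{intro}
Let $M^n$ be complete, with sectional curvature bounded from below, and let
$f\colon M^n\to\bar M^{n+1}$ be an isometric immersion with image in $B(r)$.
Suppose that $H_{k+1}$ has no zeros for some $1\leq k\leq n-1$. Then there is a
global unit normal for which $H_1,\ldots,H_{k+1}$ are positive, and
\begin{equation}\label{estimate}
\sup_M H_{j+1}^{1/(j+1)}\geq\sup_M\frac{H_{j+1}}{H_j}\geq C_b(r),
\qquad 1\leq j\leq k.
\end{equation}
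If $f(M)$ meets $S(r)$ and the second inequality is an equality for some $j$,
then $f$ is an isometry onto $S(r)$.
\end{theorem}

The same argument proves the more general Theorem 5 of \cite{ADR}, where the
curvature of $M^n$ may be unbounded below, without its definiteness assumptions
on the Newton tensor (Corollary \ref{general}). Beyond basic Riemannian geometry,
we quote only three textbook results, all stated in Section~2. None of them
concerns the behavior of $M^n$ at infinity.

Several of the ideas are old. Lemma \ref{point} is a weak form of the maximum
principle of Omori \cite{O}. The idea of using that principle to find a point
with definite second fundamental form is also his, and Jorge and Koutroufiotis
\cite{JK} applied it in geodesic balls. Short proofs of such principles by
penalization are given in \cite{BF} and \cite{BP}, but they start from a $C^2$
exhaustion function with controlled derivatives, which still has to be
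constructed. Borb\'ely \cite{Bo} treats the Laplacian under the growth condition
used here, and has to show that the point he finds is off the cut locus. We avoid
both steps by bounding the squared distance by the energy of an explicit family
of curves. This is a known variant of Calabi's barriers \cite{C}; see \cite{AC}
for its use, with length in place of energy, in another problem. Our contribution
is to reduce the theorem to the elliptic points and to reach those points by this
direct argument.

\section{A second variation lemma}

Let $M^n$ be a complete Riemannian manifold, compact or not, and let $d$ be the
distance from a fixed point $q\in M^n$. We consider the following condition on
the sectional curvature:
\begin{equation}\label{curv}
K_M(x)\geq-G^2(d(x)),\qquad\int_0^{+\infty}\frac{dt}{G(t)}=+\infty,
\end{equation}
where $G$ is continuous, positive and nondecreasing on $[0,+\infty)$. If $K_M$ is
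bounded from below, then (\ref{curv}) holds with $G$ constant.

\begin{lemma}\label{point}
Suppose that $M^n$ is complete and satisfies (\ref{curv}). If $v\in C^2(M)$ is
bounded above and $\varepsilon>0$, then there is a point $p\in M^n$ such that
$\Hess v(X,X)\leq4\varepsilon$ for every unit vector $X\in T_pM$.
\end{lemma}

\proof The function
$$
\Phi(t)=\int_0^t\frac{d\tau}{1+\sqrt\tau\,G(\sqrt\tau)}
$$
is concave. It tends to $+\infty$, because
$\Phi(t^2)=\int_0^t2\,(1/\tau+G(\tau))^{-1}d\tau$ and $1/\tau\leq G(\tau)$ for
large $\tau$. By completeness, $v-\varepsilon\Phi(d^2)$ attains its maximum at
some point $p$. Put $\ell=d(p)$ and $a=1+\ell G(\ell)$, so that
$\Phi'(\ell^2)=1/a$. For all $x\in M^n$, concavity gives
\begin{equation}\label{touch}
v(x)-v(p)\leq\varepsilon\big(\Phi(d^2(x))-\Phi(\ell^2)\big)
\leq\frac{\varepsilon}{a}\big(d^2(x)-\ell^2\big).
\end{equation}

Let $\gamma\colon[0,1]\to M^n$ be a minimizing geodesic from $q$ to $p$, constant
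if $p=q$. Extend the unit vector $X$ to a parallel field along $\gamma$, and set
$$
\gamma_s(t)=\exp_{\gamma(t)}\big(s\,h(t)X(t)\big),\qquad
h(t)=\max\{0,\,1-a(1-t)\}.
$$
The piecewise smooth curve $\gamma_s$ joins $q$ to $\exp_p(sX)$. Its energy
$E(s)=\int_0^1\|\gamma_s'\|^2dt$ is smooth in $s$ and is at least
$d^2(\exp_p(sX))$, with equality at $s=0$. By (\ref{touch}), the function
\begin{equation}\label{onevar}
s\longmapsto v(\exp_p(sX))-\frac{\varepsilon}{a}E(s)
\end{equation}
has a maximum at $s=0$. Hence $\Hess v(X,X)\leq\varepsilon E''(0)/a$.

Along $\gamma$ we have $d\leq\ell$ and $\|\gamma'\|=\ell$, so that
$-\pair{R(X,\gamma')\gamma',X}\leq\ell^2G^2(\ell)\leq a^2$. The curves
$s\mapsto\gamma_s(t)$ are geodesics, and thus the second variation formula has no
boundary terms. Since $h=0$ on $[0,1-1/a]$, while $h'=a$ and $0\le h\leq1$ on the
rest of the interval,
$$
E''(0)=2\int_0^1\big(h'^2-h^2\pair{R(X,\gamma')\gamma',X}\big)\,dt
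\leq2\int_{1-1/a}^12a^2\,dt=4a.
$$
This proves the lemma.\qed

\begin{remark}{\em
Although it is not needed below, the maximum principle in Theorem 3 of \cite{ADR}
follows too. The derivative of (\ref{onevar}) vanishes at $0$ and
$E'(0)=2\pair{\gamma'(1),X}$, whence
$\|\nabla v(p)\|\leq2\varepsilon\ell/a\leq2\varepsilon/G(0)$. For each fixed $x$
we have $v(p)\geq v(x)-\varepsilon\Phi(d^2(x))$, so $v(p)\to\sup_Mv$ as
$\varepsilon\to0$. Finally, if $\hess v$ denotes the Hessian as an endomorphism,
then $\Tr(P\circ\hess v)\leq4\varepsilon\Tr P$ at $p$ for every positive
semi-definite $P$.}
\end{remark}

\section{The curvature estimates}

Let $f\colon M^n\to\bar M^{n+1}$ be an isometric immersion, not assumed to be
two-sided. For a local unit normal $N$, let $A=-\bar\nabla N$ be the shape
operator. At a given point, let $e_1,\ldots,e_n$ be an orthonormal basis with
$Ae_i=\lambda_ie_i$. By definition $H_j=S_j/\binom nj$, where $S_j$ is the $j$-th
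elementary symmetric function of the $\lambda_i$ and $S_0=1$. We write $\Ell$ for
the open set of elliptic points. On $\Ell$, the $H_j$ are computed with the
normal that makes the $\lambda_i$ positive.

Fix $0\leq j\leq n-1$, and let $\mu_i$ be the $j$-th elementary symmetric function
of the principal curvatures with $\lambda_i$ left out. Counting monomials gives
$\sum_i\mu_i=(n-j)S_j$ and $\sum_i\mu_i\lambda_i=(j+1)S_{j+1}$. Since
$(n-j)\binom nj=(j+1)\binom n{j+1}$, on $\Ell$ we have
\begin{equation}\label{mean}
\frac{H_{j+1}}{H_j}=\sum_{i=1}^nw_i\lambda_i,\qquad
w_i=\frac{\mu_i}{\mu_1+\cdots+\mu_n}>0,\qquad\sum_{i=1}^nw_i=1.
\end{equation}

These are the three classical results that we use.
\begin{itemize}
\item[(a)] \emph{Hessian comparison} \cite[Theorem 2.3]{PRS}. Under our standing
assumptions, the distance $\rho$ from $o$ in $\bar M^{n+1}$ satisfies
$\Hess\rho\geq C_b(\rho)(\pair{\,,}-d\rho\otimes d\rho)$ on $B(r)\setminus\{o\}$.
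\item[(b)] \emph{Hopf's maximum principle} \cite[Theorem 3.5]{GT}. Let $L$ be a
linear second order operator with continuous coefficients, positive definite
principal part and no term of order zero. A $C^2$ function $v$ with $Lv\geq0$ on
an open set is constant near any point of that set where it attains its maximum.
\item[(c)] \emph{Newton's inequalities} \cite[\S2.22 and \S4.3]{HLP}. For all real
$\lambda_1,\ldots,\lambda_n$ and $1\leq j\leq n-1$, one has
$H_{j-1}H_{j+1}\leq H_j^2$.
\end{itemize}

\begin{theorem}\label{main}
Let $M^n$ be complete and satisfy (\ref{curv}), and let
$f\colon M^n\to\bar M^{n+1}$ be an isometric immersion with image in $B(r)$. For
each $0<c<C_b(r)$ there is an elliptic point whose principal curvatures all exceed
$c$. Consequently,
\begin{equation}\label{supE}
\sup_{\Ell}\frac{H_{j+1}}{H_j}\geq C_b(r),\qquad0\leq j\leq n-1.
\end{equation}
If $f(M)$ meets $S(r)$ and equality holds in (\ref{supE}) for some $j$, then $f$
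is a Riemannian covering of $S(r)$, and hence an isometry onto $S(r)$ if $n\geq2$.
\end{theorem}

\proof The function $F=\int_0^\rho\sigma(t)\,dt$ is smooth near $B(r)$, being a
smooth function of $\rho^2$. We have $\|\bar\nabla F\|=\sigma(\rho)$, and (a) gives
$$
\Hess F=\sigma'(\rho)\,d\rho\otimes d\rho+\sigma(\rho)\Hess\rho
\geq\sigma'(\rho)\pair{\,,}
$$
on $B(r)\setminus\{o\}$. By continuity, this lower bound holds at $o$ as well. Put
$u=\rho\circ f$, $v=F\circ f$ and $\theta=-\pair{\bar\nabla F,N}$. The Gauss
formula reads $\Hess v(X,X)=\Hess F(X,X)-\theta\pair{AX,X}$. Thus, for either
choice of $N$,
\begin{equation}\label{key}
\Hess v(e_i,e_i)\geq\sigma'(u)-\theta\lambda_i\qquad\text{and}\qquad
|\theta|\leq\sigma(u).
\end{equation}

Since $C_b$ decreases, $\sigma'\geq C_b(r)\sigma$ on $[0,r]$. As $\sigma'(0)=1$
and $\sigma>0$ on $(0,r]$, the number $\delta=\min_{[0,r]}(\sigma'-c\sigma)$ is
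positive. The function $v$ is bounded, so Lemma \ref{point} provides a point where
$\Hess v<\delta\pair{\,,}$. At any such point, choose $N$ with $\theta\geq0$. Then
(\ref{key}) yields
$$
\theta\lambda_i>\sigma'(u)-\delta\geq c\,\sigma(u)\geq c\,\theta.
$$
Hence $\theta>0$ and $\lambda_i>c$ for all $i$. By (\ref{mean}) we have
$H_{j+1}/H_j>c$ at that point, and (\ref{supE}) follows.

Now suppose that equality holds in (\ref{supE}) for some $j$ and that the closed
set $Z=f^{-1}(S(r))$ is not empty. At the points of $Z$ the function $v$ attains
its maximum, so $\Hess v\leq0$. By the previous paragraph, $Z\subset\Ell$. On
$\Ell$, it follows from (\ref{mean}) and (\ref{key}) that
$$
Lv:=\sum_{i=1}^nw_i\Hess v(e_i,e_i)\geq\sigma'(u)-\theta\,\frac{H_{j+1}}{H_j}
\geq\sigma'(u)-C_b(r)\sigma(u)\geq0.
$$
The operator $L$ is elliptic because $w_i>0$. Its coefficients are smooth, since
the Newton tensor $P=\sum_{m=0}^j(-1)^mS_{j-m}A^m$ satisfies $Pe_i=\mu_ie_i$, and
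so $L=\Tr(P\circ\hess)/\Tr P$. By (b), $v$ is constant near each point of $Z$.
Thus $Z$ is open, and $Z=M^n$. Now $f\colon M^n\to S(r)$ is a local isometry from
a complete manifold, hence a covering. For $n\geq2$ the sphere $S(r)$ is simply
connected.\qed

The next statement contains Theorem 5 of \cite{ADR}, where the condition $H_k>0$
appears as positivity of the trace of the $k$-th Newton tensor. That tensor is
also assumed there to be positive semi-definite for the estimate, and positive
definite for the equality case.

\begin{corollary}\label{general}
Let $M^n$ be complete and satisfy (\ref{curv}). Let $f\colon M^n\to\bar M^{n+1}$
be a two-sided isometric immersion with image in $B(r)$ and with $H_k>0$ for some
$0\leq k\leq n-1$. Then
$$
\sup_M\frac{|H_{k+1}|}{H_k}\geq C_b(r).
$$
If equality holds and $f(M)$ meets $S(r)$, then $f(M)=S(r)$, and $f$ is an
isometry onto $S(r)$ if $n\geq2$.
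\end{corollary}

\proof The function $|H_{k+1}/H_k|$ does not depend on the normal, and on $\Ell$
it is the quotient in (\ref{supE}) for $j=k$. Both claims therefore follow from
Theorem \ref{main}.\qed

It remains to find the orientation in Theorem \ref{intro} and to prove the first
inequality in (\ref{estimate}). We use a standard connectedness argument (compare
\cite[Proposition 3.2]{BC}), for which Newton's inequalities are enough.
\medskip

\noindent{\it Proof of Theorem \ref{intro}:} Let $U$ be the open set of points
where $H_1,\ldots,H_{k+1}$ are positive for one of the two unit normals. The
condition $H_1>0$ singles out this normal, which is therefore smooth on $U$. The
set $U$ contains $\Ell$, with the same normal, and $\Ell\neq\emptyset$ by Theorem
\ref{main}.

On $U$, the quotients $Q_j=H_{j+1}/H_j$ satisfy $Q_0\geq\cdots\geq Q_k>0$ by (c).
Hence $H_j=Q_0\cdots Q_{j-1}\geq Q_j^{\,j}$, which can be written in the two forms
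\begin{equation}\label{newton}
H_{j+1}\geq Q_j^{\,j+1}\qquad\text{and}\qquad H_j^{\,j+1}\geq H_{j+1}^{\,j},
\qquad1\leq j\leq k.
\end{equation}
Let a sequence in $U$ converge to $p\in M^n$. Along a subsequence, the chosen
normals converge to a unit normal at $p$. For this normal
$H_1,\ldots,H_{k+1}\geq0$ at $p$, and the second inequality in (\ref{newton})
persists. Since $H_{k+1}(p)\neq0$, we find in turn that $H_{k+1},H_k,\ldots,H_1$
are positive at $p$. Thus $U$ is closed, and $U=M^n$.

The first inequality in (\ref{newton}) and Theorem \ref{main} now give
$$
\sup_MH_{j+1}^{1/(j+1)}\geq\sup_MQ_j\geq\sup_{\Ell}Q_j\geq C_b(r).
$$
If $\sup_MQ_j=C_b(r)$, then equality holds in (\ref{supE}). Since $n\geq2$, the
last assertion of Theorem \ref{main} completes the proof.\qed

\end{document}
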